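# Sharp uniform convergence rates for interacting Markov chain Monte Carlo methods

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the interacting Markov chain Monte Carlo (i-MCMC) algorithms of Del Moral and Doucet, whose error after $n$ iterations is known to be $O(n^{-\alpha/2})$, uniformly in the number of levels, for some $\alpha\in(0,1]$. We determine the optimal exponent under the original assumptions. For smooth models, including Feynman–Kac models, that forget their initial condition at rate $\rho^k$, we show that the sharp rate is $n^{-1/2}$, $n^{-1/2}(\log n)^{1/4}$ or $n^{-(1-\rho)}$ according as $\rho<1/2$, $\rho=1/2$ or $\rho>1/2$. Reweighting the occupation measures restores the rate $n^{-1/2}$ for every $\rho<1$. We also prove a nonasymptotic Gaussian concentration inequality on path space, with no additional regularity condition. Finally, we show that stability of the measure-valued equation does not in general pass to its time averaged semigroup, which answers a question of Del Moral and Doucet.

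## 1. Introduction

### 1.1. Nonlinear measure-valued processes

Consider measurable spaces $S^{(l)}$, $l\ge0$, and probability measures $\pi^{(l)}$ on $S^{(l)}$ linked by

$$\pi^{(l)}=\Phi_l(\pi^{(l-1)}),\qquad l\ge1. \tag{1.1}$$

Nonlinear filters and annealing schemes are of this form. For stable Feynman–Kac models, a particle method with $N$ particles has an error $O(N^{-1/2})$ uniformly in $l$ [6], but $N$ must be chosen in advance.

### 1.2. Self-interacting Markov chains

The i-MCMC methods of [4, 7] avoid this choice. They run one chain per level, each driven by the occupation measure of the chain below. The main theorem of [7] gives $\mathbb L_r$-bounds of order $n^{-1/2}$ for a fixed number of levels, an asymptotic exponential inequality under a finite support condition, and a bound $O(n^{-\alpha/2})$ that is uniform in the level.

Later analyses of these algorithms concern a fixed number of levels. Central limit theorems and first order mean error bounds are proved in [2, 3]; see also [1, 5, 10]. Ergodicity under weaker conditions is treated in [9], and concentration under curvature assumptions in [13]. For McKean–Vlasov diffusions, Du, Jiang and Li [8] obtain time-uniform Wasserstein bounds for a related sequential scheme under a weak interaction condition. To our knowledge, the uniform exponent of [7] has not been improved, and its optimality has not been examined.

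The results are stated in Section 1.5 and applied to Feynman–Kac models in Section 2. Sections 3 and 4 contain estimates on local errors and on their propagation. The uniform rates are proved in Section 5, and the path space inequality in Section 6. Section 7 is devoted to the counterexample.

### 1.3. Notation and conventions

Functions are bounded and measurable, and $\|f\|$ is the uniform norm. For a signed measure, $\|\mu\|=\sup_{\|f\|\le1}|\mu(f)|$. For a kernel, $\|K\|=\sup_x\|\delta_xK\|$. If $K$ has constant mass, its Dobrushin coefficient $\beta(K)=\frac12\sup_{x,y}\|\delta_xK-\delta_yK\|$ is its norm on measures of null mass. As in [7], all mappings are assumed to be suitably measurable.

A *flow* is a sequence $U=(U_n)_{n\ge0}$ of measures, with norm $\sup_n\|U_n\|$. A measure is identified with the corresponding constant flow. We write $\|\cdot\|_r$ for the $\mathbb L_r$-norm, $r\ge1$, and for a random flow we set

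$$\mathcal N_r(U)(n)=\sup_{\|f\|\le1}\|U_n(f)\|_r,\qquad v_r(n)=1\wedge\frac r{n+1}.$$

Positive constants $c,C$ may depend on the model and on the algorithm, but not on $n$, $r$, $f$ or the level. The relation $\asymp$ denotes a two-sided bound with such constants. We use Azuma's inequality also in its moment form: martingale differences with $|\xi_i|\le d_i$ satisfy $\|\sum\xi_i\|_r\le C\sqrt r\,(\sum d_i^2)^{1/2}$.

### 1.4. Interacting Markov chain Monte Carlo methods

Let $M^{(l)}_\mu$ be a Markov kernel on $S^{(l)}$ with invariant measure $\Phi_l(\mu)$. At level $0$ it does not depend on $\mu$, and $\Phi_0\equiv\pi^{(0)}$. Given the lower levels, $(X^{(l)}_n)_{n\ge0}$ is a Markov chain with an arbitrary fixed initial law. Its transition from time $n$ to time $n+1$ is $M^{(l)}_{\eta^{(l-1)}_n}$, where

$$\eta^{(l)}_n=(1-\gamma_n)\eta^{(l)}_{n-1}+\gamma_n\delta_{X_n^{(l)}},\qquad \gamma_n=\frac{\kappa}{n+\kappa},\qquad\kappa\ge1 .$$

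The algorithm of [7] is the case $\kappa=1$, in which $\eta_n^{(l)}$ is the usual occupation measure. A larger $\kappa$ gives the $p$th sample a weight of order $p^{\kappa-1}$. Such weights are standard in stochastic approximation and are used in [8].

Define the averaging operator

$$(\Sigma u)_n=\sum_{p\le n}\Sigma(n,p)u_p,\qquad \Sigma(n,p)=\gamma_p\prod_{p<q\le n}(1-\gamma_q).$$

For a flow $\mu$ of probability measures, put $\overline\Phi_l(\mu)=\Sigma\big((\Phi_l(\mu_p))_{p\ge0}\big)$. Write $\Phi_{l,l+k}=\Phi_{l+k}\circ\cdots\circ\Phi_{l+1}$, and define the time averaged semigroup $\overline\Phi_{l,l+k}$ in the same way. We are interested in

$$W^{(k)}=\eta^{(k)}-\pi^{(k)},\qquad \mathcal E_r(n)=\sup_{k\ge0}\mathcal N_r(W^{(k)})(n).$$

### 1.5. Statement of the results

The first two conditions are the standing assumptions of [7]. The next two are those of its uniform convergence theorem.

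**(L)** There are positive kernels $\Gamma_l$ and constants $\Lambda_l$ such that

$$|[\Phi_l(\mu)-\Phi_l(\nu)](f)|\le\int|(\mu-\nu)(g)|\,\Gamma_l(f,dg),\qquad\int\|g\|\,\Gamma_l(f,dg)\le\Lambda_l\|f\|.$$

**(M)** We have $\|M^{(l)}_\mu-M^{(l)}_\nu\|\le c_l\|\mu-\nu\|$, and $b_l:=\sup_\mu\beta((M^{(l)}_\mu)^{n_l})<1$ for some $n_l\ge1$.

**(U$_\Lambda$)** Conditions (L) and (M) hold with $\sup_l\Lambda_l\le\Lambda$ and $\sup_l(1+c_l)\,n_l^2/(1-b_l)^2<\infty$.

**(S$_\rho$)** For all $l,k$ and all flows of probability measures, $\|\overline\Phi_{l,l+k}(\mu)-\overline\Phi_{l,l+k}(\nu)\|\le C\rho^k$. Here $0<\rho<1$, and we put $\lambda=\log(1/\rho)$.

**Theorem 1.1.** *Let $\kappa=1$ and assume (L) and (M). Let $\overline\eta_n$ be the occupation measure of $(X^{(0)}_p,\dots,X^{(m)}_p)_{p\le n}$, and let $\overline\pi=\pi^{(0)}\otimes\cdots\otimes\pi^{(m)}$. There is $\sigma_m<\infty$ such that, for all $n\ge0$, $t>0$ and $\|f\|\le1$,*

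$$\mathbb P\big(|(\overline\eta_n-\overline\pi)(f)|>t\big)\le2\exp\big(-(n+1)t^2/2\sigma_m^2\big).$$

The corresponding result in [7, Theorem 6.2] holds only in the limit $n\to\infty$, and it requires the measures $\Gamma_l(f,\cdot)$ to have finite supports of bounded cardinality.

For $\Lambda\le1/2$, the uniform exponent $1/2$ is obtained in [7], up to a logarithm when $\Lambda=1/2$. For $\Lambda>1/2$, set

$$\vartheta=\max_{(1-\Lambda)_+\le s\le1/2}\ \frac{s\lambda}{\lambda+\log(\Lambda/(1-s))}. \tag{1.2}$$

**Theorem 1.2.** *Let $\kappa=1$, $\Lambda>1/2$ and $0<\rho<1$.*

*(i) Under (U$_\Lambda$) and (S$_\rho$), we have $\mathcal E_r(n)\le Cv_r(n)^{\vartheta}$ for all $n$ and $r$.*

*(ii) Some model on $\{0,1\}$ satisfies (U$_\Lambda$) and (S$_\rho$) and has $\mathcal E_1(n)\ge n^{-\vartheta-o(1)}$ as $n\to\infty$.*

The exponent $\alpha/2$ of [7, Theorem 5.3] is the value at $s=1/2$ in (1.2). It is optimal when $\lambda+\log(2\Lambda)\ge1$, and strictly smaller than $\vartheta$ otherwise.

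The dependence on $\Lambda$ disappears under a level-uniform version of the first order expansion used in [2, 3].

**(D)** There are bounded integral operators $D_l$, positive kernels $\Xi_l$ and a constant $\chi$ such that $R_l(\mu):=\Phi_l(\mu)-\pi^{(l)}-(\mu-\pi^{(l-1)})D_l$ satisfies

$$|R_l(\mu)(f)|\le\int|(\mu-\pi^{(l-1)})(g)|^2\,\Xi_l(f,dg),\qquad\int\|g\|^2\,\Xi_l(f,dg)\le\chi\|f\|.$$

For $0<x\le1$, define

$$\varphi_\tau(x)=\begin{cases}x^{1/2},&\tau>1/2,\\ x^{1/2}\,(1+\log(1/x))^{1/4},&\tau=1/2,\\ x^{\tau},&\tau<1/2.\end{cases}$$

**Theorem 1.3.** *Let $\kappa\ge1$, $0<\rho<1$ and $\tau=\kappa(1-\rho)$.*

*(i) Assume (S$_\rho$), (D), and (U$_\Lambda$) for some $\Lambda$. Then $\mathcal E_r(n)\le C\varphi_\tau(v_r(n))$ for all $n$ and $r$.*

*(ii) Some linear model on two points satisfies these assumptions and has $\mathcal E_1(n)\ge c\,\varphi_\tau(1/(n+1))$ for all $n$.*

By Markov's inequality, (i) gives the uniform deviation bound

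$$\sup_k\mathbb P\big(|W_n^{(k)}(f)|>eC\varphi_\tau(v_r(n))\big)\le e^{-r},\qquad \|f\|\le1,\ r\ge1,$$

which is Gaussian when $\tau>1/2$. Theorem 1.2(i) gives a similar bound.

**Theorem 1.4.** *Let $\kappa=1$. There is a model on spaces with at most three points, satisfying (U$_\Lambda$) and (D), such that every $\Phi_{l,l+3}$ is constant and yet $\liminf_n\mathcal E_1(n)>0$. In particular, (S$_\rho$) fails for every $\rho<1$.*

We close the introduction with three comments.

First, the threshold $\rho=1/2$ for $\kappa=1$ is already visible in [2, 3]. There the level $k-j$ enters the asymptotic variance at level $k$ with the factor $\binom{2j}j\approx4^j$. Those limits are taken at fixed $k$ and do not give a uniform rate. Three similar regimes occur for Pólya urns [11], with $(\log n)^{1/2}$ at the threshold. Here the power is $1/4$ because the effect of early samples is shared among many levels whose noises are orthogonal.

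Second, it is shown in [7] that stability passes from $\Phi$ to $\overline\Phi$ for Feynman–Kac models, and the general case is left open. Theorem 1.4 gives a negative answer.

Third, the lower bounds establish optimality in $n$ over the stated classes of models. An individual model may converge faster.

## 2. Motivating applications: Feynman–Kac models

Let $\Phi_l(\mu)(f)=\mu(G_{l-1}L_lf)/\mu(G_{l-1})$, where the $L_l$ are Markov kernels and, after normalization, $1\le G_l\le\bar g$ for all $l$. Set

$$Q_lf=G_{l-1}L_lf,\qquad Q_{l,l+k}=Q_{l+1}\cdots Q_{l+k},\qquad P_{l,l+k}f=\frac{Q_{l,l+k}f}{Q_{l,l+k}1}.$$

**Corollary 2.1.** *Suppose that $\beta(P_{l,l+k})\le C\rho^k$, and that the kernels $M^{(l)}_\mu$ satisfy (M) with the uniform bound in (U$_\Lambda$). Then $\mathcal E_r(n)\le C\varphi_{\kappa(1-\rho)}(v_r(n))$ for every $\kappa\ge1$. In particular, $\mathcal E_r(n)\le C\sqrt{r/(n+1)}$ whenever $\kappa>1/(2(1-\rho))$.*

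*Proof.* Write $G=G_{l-1}$ and $\pi=\pi^{(l-1)}$. The identity

$$[\Phi_l(\mu)-\Phi_l(\nu)](f)=\frac{(\mu-\nu)(GL_lf)-\Phi_l(\nu)(f)\,(\mu-\nu)(G)}{\mu(G)}$$

gives (L) with $\Lambda_l=2\bar g$. With $D_lf=G\,(L_lf-\pi^{(l)}(f))/\pi(G)$, we have

$$R_l(\mu)(f)=-(\mu-\pi)(G)\,(\mu-\pi)(D_lf)/\mu(G).$$

Condition (D) follows by homogeneity in $f$ and $2|ab|\le a^2+b^2$.

The range of $\Phi_{l,l+k}$ is the set of measures $\mu P_{l,l+k}$, with $\mu$ a probability measure. This set is convex and has diameter $2\beta(P_{l,l+k})$. By induction on $k$ and convexity, it contains every coordinate of every flow $\overline\Phi_{l,l+k}(\mu)$. Thus (S$_\rho$) holds for every $\kappa$; for $\kappa=1$ this is in [7, Section 7]. Theorem 1.3 applies. ∎

The choice $M^{(l)}_\mu(x,\cdot)=\Phi_l(\mu)$ meets the condition on the kernels. If $L_l(x,\cdot)\ge\varepsilon L_l(y,\cdot)$ for all $l,x,y$, with $0<\varepsilon<1$, then $\beta(P_{l,l+k})\le(1-\varepsilon^2)^k$; see [6, Chapter 4] or [7, Section 7.2]. In that case any $\kappa\ge1$ larger than $1/(2\varepsilon^2)$ gives the Monte Carlo rate.

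The gain can also be large for the original algorithm. With $\Lambda=20$ and $\rho=0.4$, the exponent of [7] is below $0.1$, while Corollary 2.1 gives $1/2$.

## 3. Time inhomogeneous Markov chains

Let $K_\mu$ be Markov kernels with invariant measures $\omega(\mu)$. Assume that $\|K_\mu-K_\nu\|\le c_*\|\mu-\nu\|$ and $\sup_\mu\beta(K_\mu^{n_*})\le b_*<1$. Put $A=(1+c_*)n_*^2/(1-b_*)^2$. By [7, Propositions 3.1 and 3.2], the operator $P_\mu=\sum_{i\ge0}(K_\mu^i-\omega(\mu))$ satisfies

$$(I-K_\mu)P_\mu=I-\omega(\mu),\qquad\|P_\mu\|\le2A,\qquad\|P_\mu-P_\nu\|\le3A\|\mu-\nu\|.$$

The next lemma is a weighted form of the decomposition in [7, Section 3.3].

**Lemma 3.1.** *Let $(X_p,\mu_p)$ be adapted to a filtration $(\mathcal F_p)$. Suppose that $\|\mu_p-\mu_{p-1}\|\le2\gamma_p$ and that $X_{p+1}$ has law $K_{\mu_p}(X_p,\cdot)$ given $\mathcal F_p$. Then*

$$\sum_{p\le n}\Sigma(n,p)\,[f(X_p)-\omega(\mu_p)(f)]=\sum_{p\le n}\Sigma(n,p)\,\xi_p(f)+B_n(f).$$

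*The $\xi_p(f)$ are martingale differences bounded by $C\|f\|$, and $|B_n(f)|\le C\|f\|(n+1)^{-3/4}$. The constant depends only on $A$ and $\kappa$.*

*Proof.* Put $u_p=P_{\mu_p}f$ and $w_p=K_{\mu_p}u_p(X_p)$, with $u_{-1}=w_{-1}=0$. Let $\xi_p=u_{p-1}(X_p)-w_{p-1}$. Then

$$f(X_p)-\omega(\mu_p)(f)=\xi_p+(w_{p-1}-w_p)+(u_p-u_{p-1})(X_p).$$

Since $\Sigma(n,p+1)/\Sigma(n,p)=(p+\kappa)/(p+1)\ge1$, the weights are nondecreasing in $p$ and at most $\gamma_n$. By Abel summation, the second term contributes at most $C\gamma_n\|f\|$. The third contributes at most $C\|f\|\gamma_n\sum_{p\le n}\gamma_p\le C\|f\|\log(n+2)/(n+1)$. ∎

Define the local errors $V^{(l)}=\eta^{(l)}-\overline\Phi_l(\eta^{(l-1)})$. Applying the lemma conditionally on the lower levels gives

$$V^{(l)}(f)=\Sigma\,\xi^{(l)}(f)+B^{(l)}(f). \tag{3.1}$$

For a fixed time horizon, reveal the variables $X_p^{(l)}$ level by level, and in time order within each level. The $\xi_p^{(l)}$ are martingale differences for this *lexicographic filtration*. Since $\sum_p\Sigma(n,p)^2\le\gamma_n$ and $\|V_n^{(l)}\|\le2$, Azuma's inequality yields

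$$\mathcal N_r(V^{(l)})\le Cv_r^{1/2}. \tag{3.2}$$

The constants are uniform in $l$ under (U$_\Lambda$), and may depend on $l$ under (M) alone.

## 4. Distribution flow models

### 4.1. The averaging operator

For $s>0$, let $h_s(n)=\prod_{q=1}^nq/(q+s)$, so that $h_s(n)\asymp(n+1)^{-s}$.

**Lemma 4.1.** *Let $0<z<1$ and $\tau=\kappa(1-z)$.*

*(a) If $0<s<\kappa$, then $\Sigma h_s\le\frac\kappa{\kappa-s}h_s$.*

*(b) If $s>0$ and $s\ne\tau$, then $\sum_{j\ge0}z^j\Sigma^jv_r^s\le Cv_r^{s\wedge\tau}$.*

*(c) For $p\le n$, the weights $w_j(n,p)=z^j\Sigma^{j+1}(n,p)$ satisfy*

$$\sum_jw_j(n,p)\le C\frac{(p+1)^{\tau-1}}{(n+1)^\tau},\qquad\sum_jw_j(n,p)^2\le C\frac{(p+1)^{2\tau-2}}{(n+1)^{2\tau}}\Big(1+\log\frac{n+1}{p+1}\Big)^{-1/2}.$$

*Proof.* Part (a) holds at $n=0$. It follows by induction from

$$(1-\gamma_n)\tfrac\kappa{\kappa-s}h_s(n-1)+\gamma_nh_s(n)=\tfrac\kappa{\kappa-s}h_s(n).$$

For complex $|\zeta|<1$, the sequence $y=\sum_j\zeta^j\Sigma^{j+1}u$ solves $y_n=(1-\gamma_n)y_{n-1}+\gamma_n(u_n+\zeta y_n)$. Hence

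$$F(\zeta):=\sum_j\zeta^j\Sigma^{j+1}(n,p)=\frac{\gamma_p}{1-\zeta\gamma_p}\prod_{p<q\le n}\frac{1-\gamma_q}{1-\zeta\gamma_q}.$$

In particular $F(z)=\frac{\kappa}{p+\tau}\,h_\tau(n)/h_\tau(p)$, which is the first bound in (c). Multiplying it by $v_r(p)^s$, and summing separately over $p+1\le r$ and $p+1>r$, proves (b).

For $0\le a<1$ and $|t|\le\pi$, we have

$$|1-ae^{it}|^2/(1-a)^2\ge1+2a(1-\cos t)\ge e^{cat^2}.$$

Since $\gamma_q\ge1/(q+1)$, it follows that $|F(ze^{it})|\le F(z)\exp(-ct^2\log\frac{n+1}{p+1})$. Fourier inversion gives

$$\max_jw_j(n,p)\le CF(z)\Big(1+\log\frac{n+1}{p+1}\Big)^{-1/2}.$$

Finally, $\sum_jw_j^2\le F(z)\max_jw_j$. ∎

### 4.2. First order semigroups

Assume (U$_\Lambda$) and (D). Differentiating along segments issued from $\pi^{(l-1)}$ shows that $D_l$ has constant mass and $\beta(D_l)\le\Lambda$. Hence $R_l(\mu)$ has null mass, and $\|R_l(\mu)\|\le\chi\|\mu-\pi^{(l-1)}\|^2$. Put $D_{l,l+k}=D_{l+1}\cdots D_{l+k}$.

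The next proposition is a converse to stability by linearization. It needs an argument because the bound in (S$_\rho$) is not proportional to the initial distance.

**Proposition 4.2.** *Under (U$_\Lambda$), (S$_\rho$) and (D), we have $a_k:=\sup_l\beta(D_{l,l+k})\le C\rho^k$.*

*Proof.* The sequence $a_k$ is submultiplicative, so $\sigma_0=\lim a_k^{1/k}$ exists and $a_k\ge\sigma_0^k$ for $k\ge1$. Fix $\sigma>\sigma_0$ and $K$ with $a_k\le K\sigma^k$ for all $k$. Put $T_k=\sum_{i<k}\sigma^i$. The constants in this proof may depend on $\sigma$.

Fix $l$, a probability measure $\mu$ and $0<\varepsilon\le1$. Let

$$x_i=\Phi_{l,l+i}\big(\pi^{(l)}+\varepsilon(\mu-\pi^{(l)})\big)-\pi^{(l+i)}.$$

By (D),

$$\|x_i-\varepsilon(\mu-\pi^{(l)})D_{l,l+i}\|\le\chi\sum_{j<i}a_{i-1-j}\|x_j\|^2. \tag{4.1}$$

Suppose $8K^2\chi\,\varepsilon T_k\le\sigma$. Then induction gives $\|x_i\|\le4K\varepsilon\sigma^i$ for $i\le k$, because

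$$2K\varepsilon\sigma^i+16K^3\chi\varepsilon^2\sigma^{i-1}T_i\le4K\varepsilon\sigma^i.$$

Condition (S$_\rho$), applied to constant flows, gives $\|x_k\|\le C\rho^k$. Also $\beta(D_{l,l+k})\le\sup_\mu\|(\mu-\pi^{(l)})D_{l,l+k}\|$. Taking suprema in (4.1), we obtain

$$\varepsilon a_k\le C\rho^k+C\varepsilon^2\sum_{j<k}a_{k-1-j}\,\sigma^{2j}\qquad(k\ge1,\ \varepsilon\le c/T_k). \tag{4.2}$$

We first show that $\sigma_0\le\rho$, and may assume $\sigma_0>0$. By (4.2), $\varepsilon\sigma_0^k\le C\rho^k+C\varepsilon^2\sigma^kT_k$. The choice $\varepsilon=c'(\sigma_0/\sigma)^k/T_k$, with $c'$ small, gives $\sigma_0^{2k}\le C\rho^k\sigma^kT_k$. Take $k$th roots, let $k\to\infty$, and then let $\sigma\downarrow\sigma_0$. This yields $\sigma_0\le\rho\max(1,\sigma_0)$, so $\sigma_0\le\rho$.

Now choose $\sigma\in(\rho,\sqrt\rho)$. Then $T_k$ is bounded and $\sum_j(\sigma^2/\rho)^j<\infty$. For a small fixed $\varepsilon$, (4.2) gives

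$$a_k\rho^{-k}\le C/\varepsilon+\tfrac12\max_{j<k}a_j\rho^{-j}.$$

Hence $a_k\rho^{-k}$ is bounded. ∎

## 5. Asymptotic analysis

### 5.1. Proof of Theorem 1.2(i)

For the moment, let $\kappa\ge1$ be arbitrary. By (L) and Minkowski's integral inequality, random flows of probability measures satisfy

$$\mathcal N_r\big(\overline\Phi_l(\mu)-\overline\Phi_l(\nu)\big)\le\Lambda_l\,\Sigma\,\mathcal N_r(\mu-\nu). \tag{5.1}$$

As in [7], write

$$W^{(k)}=\sum_{j=0}^k\Big[\overline\Phi_{k-j,k}(\eta^{(k-j)})-\overline\Phi_{k-j,k}\big(\overline\Phi_{k-j}(\eta^{(k-j-1)})\big)\Big].$$

By (S$_\rho$), (5.1) and (3.2),

$$\mathcal E_r\le C\sum_{j\ge0}\min\big(\rho^j,\ \Lambda^j\Sigma^jv_r^{1/2}\big). \tag{5.2}$$

Let $0<s\le1/2$, and suppose that $H:=\Lambda\kappa/(\kappa-s)>1$. Since $\mathcal E_r\le2$, we may assume $x:=r/(n+1)<1$. We have $v_r^{1/2}\le Cr^sh_s$, so Lemma 4.1(a) gives $\Lambda^j\Sigma^jv_r^{1/2}(n)\le CH^jx^s$. Splitting (5.2) at $j=s\log(1/x)/(\lambda+\log H)$ yields

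$$\mathcal E_r\le C\,v_r^{\,s\lambda/(\lambda+\log H)}. \tag{5.3}$$

For $\kappa=1$, this proves the claim unless the maximum in (1.2) is attained at $s=1-\Lambda>0$. In that case $\vartheta=1-\Lambda<1/2$, and the claim follows from (5.2) and Lemma 4.1(b) with $z=\Lambda$. ∎

### 5.2. Proof of Theorem 1.2(ii)

Identify a probability measure on $\{0,1\}$ with its mass $x$ at $1$. Take $\pi^{(0)}=1/2$ and

$$\Phi_1(x)=\min(\Lambda|x-\tfrac12|,\rho),\qquad\Phi_l(x)=\min(\Lambda x,\rho^l)\quad(l\ge2).$$

Then $\pi^{(l)}=0$ for $l\ge1$. Let $M_\mu^{(l)}(\cdot,dy)=\Phi_l(\mu)(dy)$, and start level $l$ from $\pi^{(l)}$.

Condition (U$_\Lambda$) holds with $\Gamma_l(f,\cdot)=\Lambda\|f\|\delta_g$, where $g(y)=2y-1$. Condition (S$_\rho$) holds because $\Phi_l$ takes its values in $[0,\rho^l]$.

Put $Z_l(t)=\sum_{p<t}X^{(l)}_p$. With independent uniform variables $U_t^{(l)}$, we can write

$$X^{(l)}_t=1\{U_t^{(l)}\le\Phi_l(Z_{l-1}(t)/t)\},\qquad l,t\ge1.$$

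The ones multiply like a branching population with a cap. We follow them by a block argument of the kind used for branching random walks.

**Lemma 5.1.** *Fix integers $J\ge1$ and $R\ge2$, and a number $1<Q<(\Lambda\log R)^J/J!$. There is $C_0$ such that, for all integers $l\ge1$ and $N\ge C_0$ and all $0<z\le\rho^lN/C_0$,*

$$\mathbb P\big(Z_l(N)\ge z,\ Z_{l+J}(RN)<Qz\big)\le C_0/z.$$

*Proof.* For $N\le t\le RN$, define $y_0(t)=1$ and

$$y_i(t)=\Big(\sum_{N\le q<t}\frac{\Lambda y_{i-1}(q)}q-\varepsilon\Big)_+,\qquad1\le i\le J.$$

These numbers are at most $(\Lambda R)^i$. If $\varepsilon=0$, then

$$y_J(RN)=\Lambda^J\sum_{N\le q_1<\dots<q_J<RN}\frac1{q_1\cdots q_J}\longrightarrow\frac{(\Lambda\log R)^J}{J!}\qquad(N\to\infty).$$

A positive $\varepsilon$ changes $y_J$ by at most $C\varepsilon$, uniformly in $N$. We can therefore fix $\varepsilon>0$ and $C_0$ so that $y_J(RN)\ge Q$ for $N\ge C_0$.

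Enlarging $C_0$, we also have $p_{i,q}:=\Lambda zy_{i-1}(q)/q\le\rho^{l+J}$. Since $\sum_qp_{i,q}\le Cz$, Kolmogorov's maximal inequality shows that, outside an event of probability $C/z$,

$$\sum_{N\le q<t}1\{U_q^{(l+i)}\le p_{i,q}\}\ge\sum_{N\le q<t}p_{i,q}-\varepsilon z\qquad(1\le i\le J,\ N\le t\le RN).$$

If these inequalities hold and $Z_l(N)\ge z$, then induction on $i$ gives $Z_{l+i}(t)\ge zy_i(t)$. Enlarging $C_0$ once more completes the proof. ∎

Level $0$ consists of fair coin tosses. Hence $\Phi_1(Z_0(t)/t)$ has mean at least $c/\sqrt t$ and $\mathbb L_2$-norm at most $C/\sqrt t$. It follows that $\mathbb EZ_1(N)\ge c\sqrt N$ and $\|Z_1(N)\|_2\le C\sqrt N$ for $N\ge2$. By the Paley–Zygmund inequality, $\mathbb P(Z_1(N)\ge c_0\sqrt N)\ge c_0$ for some $c_0>0$.

Put $H=\max(1,Q/(R\rho^J))$, $N_m=\lceil C_1H^{2m}\rceil$ and $z_m=c_0\sqrt{N_m}$. If $C_1$ is large, then for every $m$ the lemma applies to the triples

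$$(l,N,z)=(1+iJ,\ R^iN_m,\ Q^iz_m),\qquad0\le i<m,$$

and the exceptional probabilities sum to at most $c_0/2$. Thus

$$\mathbb P\big(Z_{1+mJ}(R^mN_m)\ge Q^mz_m\big)\ge c_0/2.$$

For large $n$, take the largest $m$ with $R^mN_m\le n+1$. Then $n\asymp(RH^2)^m$, and

$$\mathcal E_1(n)\ge c\,(QH)^m/n\ge c\,n^{-\vartheta_J},\qquad\vartheta_J:=\frac{\log(RH/Q)}{\log(RH^2)}.$$

Let $s$ be a maximizer in (1.2). Put $u=1/(1-s)$ and $d=\lambda+\log(\Lambda u)-(u-1)$. The derivative at $s$ of the function in (1.2) has the sign of $d$.

Choose $R=\lceil e^{uJ}\rceil$ and $Q=\frac12(\Lambda uJ)^J/J!$. Since $\Lambda u\ge1$, we have $Q>1$ for large $J$. By Stirling's formula,

$$\lim_{J\to\infty}\vartheta_J=\frac{\lambda+d_+-d}{u+2d_+}.$$

There are three cases.

- If $d>0$, then $s=1/2$, and the limit is $\lambda/(2\lambda+2\log(2\Lambda))$.
- If $d=0$, the limit is $\lambda(1-s)$.
- If $d<0$, then $s=1-\Lambda$, and the limit is $1-\Lambda$.

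In each case the limit equals $\vartheta$. The model does not depend on $J$, so the proof is complete. ∎

### 5.3. Proof of Theorem 1.3(i)

Let $R^{(l)}$ be the flow $(R_l(\eta_p^{(l-1)}))_{p\ge0}$. By (D), we have $\mathcal N_r(R^{(l)})\le\chi\,\mathcal E_{2r}^2$ and

$$W^{(k)}=V^{(k)}+\Sigma W^{(k-1)}D_k+\Sigma R^{(k)}.$$

Iterating,

$$W^{(k)}=\sum_{j=0}^k\Sigma^jV^{(k-j)}D_{k-j,k}+\sum_{j=0}^{k-1}\Sigma^{j+1}R^{(k-j)}D_{k-j,k}. \tag{5.4}$$

Fix $\|f\|\le1$. The flows $V^{(l)}$ and $R^{(l)}$ have null mass. By Proposition 4.2, we may therefore subtract a constant from $D_{k-j,k}f$ and replace it by a function $f_j$ with $\|f_j\|\le C\rho^j$.

We claim that, when $r\le n+1$, the first sum in (5.4), evaluated at time $n$ and at $f$, has $\mathbb L_r$-norm at most $C\varphi_\tau(v_r(n))$. For $\tau\ne1/2$ this follows from (3.2) and Lemma 4.1(b).

For $\tau=1/2$, we use (3.1). The terms $B^{(l)}$ contribute at most $C\sum_j\rho^j\Sigma^jv_r^{3/4}\le Cv_r^{1/2}$. What remains is

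$$\sum_{j\le k}\sum_{p\le n}\Sigma^{j+1}(n,p)\,\xi_p^{(k-j)}(f_j).$$

This is a sum of martingale differences for the lexicographic filtration. They are bounded by $Cw_j(n,p)$, where $z=\rho$ in Lemma 4.1(c). By that lemma, the terms with $p+1\le r$ have absolute sum at most $Cv_r(n)^{1/2}$. For the other terms,

$$\sum_{r<p+1\le n+1}\sum_jw_j(n,p)^2\le\frac C{n+1}\sum_{r<q\le n+1}\frac1{q\sqrt{1+\log\frac{n+1}q}}\le\frac C{n+1}\sqrt{1+\log\frac{n+1}r}.$$

The last step groups the $q$ according to the integer part of $\log\frac{n+1}q$. Azuma's inequality now proves the claim.

Since $\mathcal E_r\le2$, we obtain, for all $n$ and $r$,

$$\mathcal E_r\le C\varphi_\tau(v_r)+C\sum_{j\ge0}\rho^j\Sigma^{j+1}\mathcal E_{2r}^2.$$

Note that $v_{2r}\le2v_r$. By Lemma 4.1(b), whenever $2s\ne\tau$,

$$\mathcal E_r\le Cv_r^s\ \text{ for all }r\quad\Longrightarrow\quad\mathcal E_r\le C\varphi_\tau(v_r)+Cv_r^{2s\wedge\tau}\ \text{ for all }r. \tag{5.5}$$

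Put $\bar\tau=\tau\wedge\frac12$, and choose $s_1\in(\bar\tau/2,\bar\tau)$ with $2s_1\ne\tau$. We may enlarge $\Lambda$ so that $\Lambda\ge1$. Then (5.3) gives the left side of (5.5) with $s=2^{-i}s_1$, for some integer $i$.

We have $\varphi_\tau(x)\le Cx^s$ for $s<\bar\tau$. Thus $i$ applications of (5.5) give $\mathcal E_r\le Cv_r^{s_1}$. One more application gives

$$\mathcal E_r\le C\varphi_\tau(v_r)+Cv_r^{\bar\tau}\le C\varphi_\tau(v_r).\qquad∎$$

### 5.4. Proof of Theorem 1.3(ii)

Let $\pi$ be the uniform law on $\{-1,1\}$. Take $\pi^{(0)}=\pi$ and $\Phi_l(\mu)=\rho\mu+(1-\rho)\pi$. Let $M^{(l)}_\mu(x,\cdot)=\Phi_l(\mu)$, and start every level at $1$. The assumptions clearly hold.

Let $Y_n^{(k)}$ be the mean of $\eta_n^{(k)}$, with $Y^{(-1)}=0$. For $n\ge1$,

$$Y^{(k)}_n=(1-\gamma_n)Y^{(k)}_{n-1}+\rho\gamma_nY^{(k-1)}_{n-1}+\gamma_n\epsilon_n^{(k)},\qquad\epsilon_n^{(k)}:=X_n^{(k)}-\rho Y_{n-1}^{(k-1)}.$$

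The $\epsilon_n^{(k)}$ are centered and orthogonal, with variances at least $1-\rho^2$. Define coefficients $e_j(p)\ge0$ by

$$\sum_je_j(p)\,\zeta^j=\gamma_p\prod_{p<q\le n}(1-\gamma_q+\rho\gamma_q\zeta).$$

Their sum is $E_p=\gamma_p\prod_{p<q\le n}(1-\frac{\tau}{q+\kappa})\asymp(p+1)^{\tau-1}(n+1)^{-\tau}$. For $k\ge n$, the recursion gives

$$Y_n^{(k)}=E_0+\sum_{p=1}^n\sum_je_j(p)\,\epsilon_p^{(k-j)}.$$

The sequence $(e_j(p)/E_p)_j$ is the law of a sum of independent Bernoulli variables with parameters at most $\gamma_q$. Its variance is at most $\kappa\ell_p$, where $\ell_p=\log\frac{n+1}{p+1}$. By Chebyshev's inequality, half of its mass lies on at most $C\sqrt{1+\ell_p}$ integers. The Cauchy–Schwarz inequality then gives $\sum_je_j(p)^2\ge cE_p^2/\sqrt{1+\ell_p}$. Therefore

$$\|Y_n^{(k)}\|_2^2\ge E_0^2+c\sum_{p=1}^n\frac{E_p^2}{\sqrt{1+\ell_p}}\ge c\,\varphi_\tau\Big(\frac1{n+1}\Big)^2.$$

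For the last inequality, keep $E_0^2$ if $\tau<1/2$, and the terms $p\ge n/2$ if $\tau>1/2$. If $\tau=1/2$, keep all terms and use $\ell_p\le\log(n+1)$.

Finally, $\|Y\|_2\le\|Y\|_1^{1/3}\|Y\|_4^{2/3}$. Together with part (i) for $r=4$, this gives the lower bound in $\mathbb L_1$. ∎

## 6. Path space models

In this section $\kappa=1$, only (L) and (M) are assumed, and constants may depend on $m$.

### 6.1. Bounded differences

Within one level, the next proof uses the standard martingale method for mixing chains; see, for instance, [12]. Hardy's inequality then carries the estimate from one level to the next.

**Lemma 6.1.** *Let $F$ be a function of $(X_p^{(l)})_{l\le m,\,p\le n}$ that changes by at most $\delta_{l,p}$ when only the entry $(l,p)$ is changed. Then the increments of its Doob martingale for the lexicographic filtration are bounded by numbers $d_{l,p}$ with $\sum d_{l,p}^2\le C\sum\delta_{l,p}^2$. These numbers depend only on $\delta$ and on the model.*

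*Proof.* All conditional expectations are computed by integrating the transition kernels, so the bounds below hold everywhere. Fix the levels below $m$, and let $K_p$ be the transition of level $m$ at time $p$. By (M),

$$\|K_p\cdots K_{p+n_m-1}-K_p^{n_m}\|\le C/(p+1).$$

For $p$ beyond a fixed threshold, such a block therefore has Dobrushin coefficient at most $(1+b_m)/2$. Hence $\beta(K_p\cdots K_{q-1})\le C\theta^{q-p}$ for some $\theta<1$, uniformly in the lower levels.

Let $F_p(x_0,\dots,x_p)$ be the conditional expectation of $F$ given these values at level $m$. Freeze $x_0,\dots,x_{p-1}$, and replace $x_p,x_{p+1},\dots,x_n$ successively by a reference point. This writes $F$ as a constant plus $\sum_{q\ge p}H_q(x_q,\dots,x_n)$, with $|H_q|\le\delta_{m,q}$. By the Markov property, the oscillation of $F_p$ in $x_p$ is at most

$$d_{m,p}:=C\sum_{q\ge p}\theta^{q-p}\delta_{m,q}.$$

These numbers bound the increments at level $m$. By Young's inequality, $\sum_pd_{m,p}^2\le C\sum_p\delta_{m,p}^2$.

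Let $F'$ be the conditional expectation of $F$ given the levels below $m$. Changing an entry at a level below $m-1$ does not affect the $K_q$, so $F'$ inherits the bound $\delta_{l,p}$ there.

Changing the entry $(m-1,p)$ affects only the $K_q$ with $q\ge p$, each by at most $2c_m/(q+1)$ in norm. Replacing these kernels one at a time shows that $F'$ changes by at most

$$\delta_{m-1,p}+c_m\sum_{p\le q<n}\frac{d_{m,q+1}}{q+1}.$$

The operator $u\mapsto(\sum_{q\ge p}u_q/(q+1))_{p\ge0}$ is the adjoint of the Cesàro operator. By Hardy's inequality, it has norm at most $2$ on $\ell^2$. Thus the sum of the squared oscillations of $F'$ is at most $C\sum\delta_{l,p}^2$. The result follows by induction on $m$. ∎

### 6.2. Proof of Theorem 1.1

Apply the lemma to $F=\overline\eta_n(f)$, with $\delta_{l,p}=2/(n+1)$. Azuma's inequality gives

$$\mathbb P(|F-\mathbb EF|>t)\le2e^{-c(n+1)t^2}.$$

It remains to prove that $|\mathbb EF-\overline\pi(f)|\le C/\sqrt{n+1}$. The theorem then follows, since for large $\sigma_m$ its bound is trivial when $t\le2C/\sqrt{n+1}$.

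The vector $(X_p^{(0)},\dots,X_p^{(m)})$ evolves with the tensor product of the kernels $M^{(l)}$, indexed by $\overline\eta_p$. This product satisfies the conditions of Section 3, because Lipschitz constants and Dobrushin coefficients are subadditive under tensor products. Put $\mu_p^{(l)}=\Phi_l(\eta_p^{(l-1)})$. Lemma 3.1 gives

$$\mathbb EF=\frac1{n+1}\sum_{p\le n}\mathbb E\Big[\bigotimes_{l\le m}\mu^{(l)}_p\Big](f)+O\big((n+1)^{-3/4}\big). \tag{6.1}$$

Fix $p$ and $1\le j\le m$, and put $\mu=\bigotimes_{l<j}\mu_p^{(l)}$ and $\nu=\mu_p^{(j)}$. By (L), changing one entry of the array up to time $p$ changes these measures by at most $C/(p+1)$ in norm.

Apply Lemma 6.1, with horizon $p$, to every test function of norm at most one. It shows that the measure-valued Doob increments $\Delta_i\mu$ and $\Delta_i\nu$ have norms at most $d_i$, where $\sum_id_i^2\le C/(p+1)$. Orthogonality of martingale increments gives

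$$\mathbb E[\mu\otimes\nu]-\mathbb E\mu\otimes\mathbb E\nu=\sum_i\mathbb E[\Delta_i\mu\otimes\Delta_i\nu],$$

first on measurable rectangles and hence as measures. The right side has norm at most $C/(p+1)$. By induction on $j$,

$$\Big\|\mathbb E\bigotimes_l\mu_p^{(l)}-\bigotimes_l\mathbb E\mu_p^{(l)}\Big\|\le\frac C{p+1}.$$

Next, (3.2), (5.1), Lemma 4.1(a) and induction on $l$ give $\mathcal N_1(W^{(l)})(p)\le C/\sqrt{p+1}$ for $l\le m$. By (L), it follows that $\|\mathbb E\mu_p^{(l)}-\pi^{(l)}\|\le C/\sqrt{p+1}$.

Thus the $p$th term in (6.1) is within $C/\sqrt{p+1}$ of $\overline\pi(f)$. Averaging over $p$ completes the proof. ∎

## 7. Stability of time averaged semigroups

We prove Theorem 1.4. The proof of Corollary 2.1 shows that stability passes from $\Phi$ to $\overline\Phi$ whenever the ranges of the maps $\Phi_{l,l+k}$ are convex. Our example has nonconvex ranges. Time averaging mixes two states that the exact equation never charges together, and the next level amplifies this mixture.

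### 7.1. Description of the model

Put $K=4000$. Choose smooth functions $\psi,\phi:\mathbb R\to[0,1]$ such that:

- $\psi=1$ on $[1/4,1/2]$, and $\psi=0$ outside $(1/5,1)$;
- $\phi(0)=0$, and $\phi=1$ on $[K^{-2},\infty)$.

The state space is $\{0,a,b\}$ at even levels and $\{0,1\}$ at odd levels. Define

$$\begin{aligned}&\Phi_l(\mu)(\{1\})=\psi(K\mu(\{a\}))\,\phi(\mu(\{b\}))&&(l\text{ odd}),\\&\Phi_l(\mu)(\{a\})=\psi(5\mu(\{1\})),\quad\Phi_l(\mu)(\{b\})=\psi(\mu(\{1\}))&&(l\ge2\text{ even}),\end{aligned}$$

and give the remaining mass to $0$.

At most one of the two masses in the second line is nonzero. Hence $\Phi_{l+1}\circ\Phi_l\equiv\delta_0$ for even $l\ge2$, and every $\Phi_{l,l+3}$ is constant.

At level $0$, use the deterministic chain $a\to b\to0\to0$, started at $a$. At the other levels, use $M_\mu^{(l)}(x,\cdot)=\Phi_l(\mu)$ and start at $0$. Then $\pi^{(l)}=\delta_0$ for all $l$. The model uses only two smooth maps between simplices, so (U$_\Lambda$) and (D) hold.

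### 7.2. Propagation of a pulse

Say that an odd level carries a *pulse of size $N$* if, given the lower levels, its variables $X_t$, $t\ge1$, are independent Bernoulli variables with parameters $\psi(N/t)$. Level $1$ carries a pulse of size $N_0=K$.

**Lemma 7.1.** *Suppose that level $l$ carries a pulse of integer size $N\ge K$. Then level $l+2$ carries a pulse of integer size $N'\ge100N$. Moreover, $\mathbb E(|N'-\theta N|\mid N)\le C\sqrt N$ for a constant $\theta\ge100$.*

*Proof.* At level $l$, we have $X_t=0$ for $t\le N$ and for $t\ge5N$, while $X_t=1$ for $2N\le t\le4N$. Put $y_t=t^{-1}\sum_{p<t}X_p$. Then

$$y_t=0\ \ (t\le N),\qquad y_{4N}\ge\tfrac12,\qquad y_t\le\tfrac1{25}\ \ (t\ge100N),\qquad|y_{t+1}-y_t|\le\tfrac1N.$$

So $y_t$ visits $[1/20,1/10]$ at least $N/40$ times before it first exceeds $1/5$. It also visits $[1/4,1/2]$ at least $N/8$ times. At level $l+1$, each visit of the first kind produces an $a$, and each visit of the second kind produces a $b$. No $b$ is produced while $y_t\le1/5$.

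Let $A_t$ and $B_t$ count the $a$'s and the $b$'s at level $l+1$ before time $t$. From time $100N$ on, they are constant, with values $A$ and $B$. We have shown that, almost surely,

$$N/40\le A\le100N,\qquad B\ge N/8,\qquad B_t>0\ \Rightarrow\ A_t\ge N/40.$$

The Bernoulli parameter at level $l+2$ and time $t$ is $\psi(KA_t/t)\,\phi(B_t/t)$. We check that it equals $\psi(KA/t)$.

- If $t\le100N$, then either $B_t=0$ or $KA_t/t\ge1$. The parameter vanishes, and so does $\psi(KA/t)$.
- If $t>100N$ and $\psi(KA/t)\ne0$, then $t<5KA\le500KN$. Hence $B/t\ge K^{-2}$ and $\phi(B/t)=1$.

Thus level $l+2$ carries a pulse of size $N'=KA\ge100N$.

Now put

$$y(u)=\frac1u\int_0^u\psi(1/w)\,dw,\qquad\theta=K\int_1^{100}\psi(5y(u))\,du.$$

Condition on the levels below $l$. For $N\le t\le100N$, the variable $y_t$ has mean $y(t/N)+O(1/N)$ and variance at most $1/N$. Given level $l$ as well, $A$ has mean $\sum_t\psi(5y_t)$ and variance at most $100N$. Since $\psi$ is Lipschitz, a Riemann sum estimate gives $\mathbb E(|N'-\theta N|\mid N)\le C\sqrt N$. The argument applies to every integer $N\ge K$, so letting $N\to\infty$ shows that $\theta\ge100$. ∎

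*End of the proof of Theorem 1.4.* By the lemma, level $2i+1$ carries a pulse of size $N_i\ge100^i$. The logarithm is $1$-Lipschitz on $[1,\infty)$, so

$$\mathbb E\,\big|\log(N_{i+1}/N_i)-\log\theta\big|\le C\,\mathbb EN_i^{-1/2}\le C\,10^{-i}.$$

Hence $\sup_i\mathbb E|\log(N_i/\theta^i)|<\infty$. There is therefore $L\ge1$ such that, for every $i$, the event $\{\theta^i/L\le N_i\le L\theta^i\}$ has probability at least $1/2$.

For large $n$, take the largest $i$ with $4L\theta^i\le n$. On this event $4N_i\le n$, and therefore

$$\eta_n^{(2i+1)}(\{1\})\ge\frac{2N_i}{n+1}\ge\frac1{4L^2\theta}.$$

Since $\pi^{(2i+1)}(\{1\})=0$, we obtain $\liminf_n\mathcal E_1(n)\ge1/(8L^2\theta)>0$. By Theorem 1.2(i), condition (S$_\rho$) cannot hold for any $\rho<1$. ∎

## References

[1] Atchadé, Y. F. (2010). A cautionary tale on the efficiency of some adaptive Monte Carlo schemes. *Ann. Appl. Probab.* **20** 841–868.

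[2] Bercu, B., Del Moral, P. and Doucet, A. (2009). A functional central limit theorem for a class of interacting Markov chain Monte Carlo methods. *Electron. J. Probab.* **14** 2130–2155.

[3] Bercu, B., Del Moral, P. and Doucet, A. (2012). Fluctuations of interacting Markov chain Monte Carlo methods. *Stochastic Process. Appl.* **122** 1304–1331.

[4] Brockwell, A., Del Moral, P. and Doucet, A. (2010). Sequentially interacting Markov chain Monte Carlo methods. *Ann. Statist.* **38** 3387–3411.

[5] Caprio, R. and Johansen, A. M. (2023). A calculus for Markov chain Monte Carlo: studying approximations in algorithms. arXiv:2310.03853.

[6] Del Moral, P. (2004). *Feynman–Kac Formulae: Genealogical and Interacting Particle Systems with Applications.* Springer, New York.

[7] Del Moral, P. and Doucet, A. (2010). Interacting Markov chain Monte Carlo methods for solving nonlinear measure-valued equations. *Ann. Appl. Probab.* **20** 593–639.

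[8] Du, K., Jiang, Y. and Li, X. (2023). Sequential propagation of chaos. arXiv:2301.09913.

[9] Fort, G., Moulines, E. and Priouret, P. (2011). Convergence of adaptive and interacting Markov chain Monte Carlo algorithms. *Ann. Statist.* **39** 3262–3289.

[10] Fort, G., Moulines, E., Priouret, P. and Vandekerkhove, P. (2014). A central limit theorem for adaptive and interacting Markov chains. *Bernoulli* **20** 457–485.

[11] Janson, S. (2004). Functional limit theorems for multitype branching processes and generalized Pólya urns. *Stochastic Process. Appl.* **110** 177–245.

[12] Kontorovich, L. and Ramanan, K. (2008). Concentration inequalities for dependent random variables via the martingale method. *Ann. Probab.* **36** 2126–2158.

[13] Pillai, N. S. and Smith, A. (2013). Finite sample properties of adaptive Markov chains via curvature. arXiv:1309.6699.
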